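\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Error Exponent Region of the Interference Channel with Weak Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the pairs of error exponents that the two users of a finite-alphabet interference channel (IFC) can attain simultaneously. Earlier work gives random coding inner bounds on this region. We prove a converse, valid for arbitrary codes and decoders, for every IFC close enough to a pair of regular single-user channels and for rates above the critical rates. When each transmitter has a silent symbol and the rates exceed those of time division, the converse determines the whole region of positive exponents. This covers an open set of channels. The region has a single-letter description, and constant composition codes attain it with a decoder that ignores the interfering codebook. The main tool is a causal coupling of two arbitrary codebooks. It shows that a code cannot avoid slightly correlated pairs of codewords without paying more in rate than it gains in reliability.
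\end{abstract}

\section{Introduction}
In the two-user interference channel (IFC), two transmitters send independent messages to their own receivers, and each receiver's observation is affected by both transmissions. Most of what is known about this channel concerns its capacity region. The Han--Kobayashi inner bound \cite{HK} is within one bit of capacity in the Gaussian case \cite{ETW}, but it is not tight in general \cite{NXY}. Treating interference as noise achieves the sum capacity of Gaussian IFCs with sufficiently weak interference \cite{SKC,AV,MK}. Qu, Fan, Chen, Wang and Dong \cite{Qu} recently proved the same for finite-alphabet IFCs near an interference-free channel.

A finer description of performance is the error exponent region \cite{WPA}. Its study for the IFC was begun by Etkin, Merhav and Ordentlich \cite{EMO}. They analyzed random constant composition codes under optimum decoding, and showed that this can improve on the exponents of simpler decoders. Huleihel and Merhav \cite{HM} refined the analysis and extended it to Han--Kobayashi ensembles. All of these are inner bounds. We know of no matching converse, apart from channels that reduce to single-user problems.

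The obstacle is that an IFC has two sources of error. The noise may be atypical, and the two independently chosen codewords may happen to be correlated. Random coding exponents account for the second source through a term $I(X_1;X_2)$, as they do for the multiple access channel \cite{PW,LH}. Sphere-packing arguments \cite{SGB,Har,NPA} change the law of the noise and produce no such term. A tight converse must show that \emph{every} good pair of codebooks contains essentially as many correlated pairs of codewords as a random pair does. For general codebooks this is false, so the proof has to use the fact that the code is good.

We give such a converse for weak interference. Theorem~\ref{thm:conv} says that any code is matched in reliability by a single-letter random code at shifted rates, and that the shift does not decrease the sum rate. Theorem~\ref{thm:region} removes the shift for channels with silent symbols, and so determines their error exponent region. The exponents need not be small, and the permitted interference level stays fixed as the rates approach capacity.

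The proof measures the structure of a codebook by the total correlation of a noisy observation of its codewords. We couple the two observations one symbol at a time, preserving the law of each codebook. This produces correlated codeword pairs at the single-letter cost, up to an error that is \emph{linear} in the total correlations. Linearity is essential, because the rate lost to structure is also linear.

Several ingredients have earlier sources. That good codes have nearly memoryless outputs is shown in \cite{SV}. Yavas and Tan \cite{YT} use this property to control the interaction between two codewords on the central limit scale, in a second-order converse for the multiple access channel. Theirs is the closest earlier argument that we know. Our preliminary selection of messages is a form of wringing \cite{Ahl}, and symbol-by-symbol couplings were used by Marton \cite{Mar}. We also use conditioning on correct decoding \cite{TW}, and the telescoping argument for less noisy channels \cite{CK}.

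We do not determine the error exponents of a general IFC, and we do not evaluate the permitted interference level numerically.

Section~\ref{sec:model} fixes the notation and the model, and Section~\ref{sec:back} recalls the inner bound. Section~\ref{sec:main} states the results and outlines the proof. Section~\ref{sec:convex} examines the convex program that defines the exponents, and Section~\ref{sec:example} gives an example. The theorems are proved in the appendices.

\section{Notation, Definitions, and Channel Model}\label{sec:model}
Logarithms are natural and alphabets are finite. Distributions are treated as vectors, and channels as matrices with rows indexed by the input. We write $\|\cdot\|$ for the $\ell_1$ norm and $e_a$ for the point mass at $a$. A function $\psi(a,b)$ is extended bilinearly to vectors: $\psi(p,r)=\sum_{a,b}p(a)r(b)\psi(a,b)$. Pinsker's inequality reads $\|P-P'\|^2\le 2D(P\|P')$.

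A memoryless IFC has input alphabets $\calX_k$ with $|\calX_k|\ge2$, output alphabets $\calY_k$, and marginal transition laws $q_k(y|x_1,x_2)$, $k=1,2$. In an $(n,R_1,R_2)$ code, the messages $M_1,M_2$ are independent, and $M_k$ is uniform over $\lceil e^{nR_k}\rceil$ values. Transmitter $k$ maps $M_k$ to a codeword $(X_{k,1},\dots,X_{k,n})$. Receiver $k$ maps its output sequence to an estimate of $M_k$, which is wrong with probability $P_{e,k}$. The \emph{error exponent region} $\calE(R_1,R_2)$ consists of the pairs $(E_1,E_2)$ for which some sequence of codes has
\[
\liminf_{n\to\infty}-\tfrac1n\log P_{e,k}\ge E_k,\qquad k=1,2.
\]
It is closed, by a diagonal argument.

A single-user channel $W$ is \emph{regular} if its entries are positive and the matrix $[W(y|x)^s]$ has linearly independent rows for every $s\in[\frac12,1]$. For example, every positive binary-input channel with nonzero capacity is regular. Throughout, we fix regular channels $W_1,W_2$ with capacities $C_1,C_2$. An IFC is \emph{$\eps$-weak} if
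\[
|q_k(y|x_1,x_2)-W_k(y|x_k)|\le\eps\qquad\text{for all }k,x_1,x_2,y.
\]
Let $w$ be half the smallest entry of $W_1$ and $W_2$. We always take $\eps\le w$, so that $q_k\ge w$. \emph{Constants implied by $O(\cdot)$ depend only on $W_1$ and $W_2$.}

For $\kappa>0$, an $\eps$-weak IFC has \emph{$\kappa$-silent symbols} if each input alphabet contains a letter $0$ with the following property. For every $x_2\ne0$,
\begin{equation}\label{eq:silent}
q_1(y|x_1,x_2)=\sum_{y'}q_1(y'|x_1,0)\,G_{x_2}(y|y')
\end{equation}
for some channel $G_{x_2}$ with all entries at least $\kappa\eps$, and the same holds with the users exchanged. In words, sending anything other than $0$ adds noise at the other receiver.

For $2\kappa\max_k|\calY_k|<1$, these IFCs form a set with nonempty interior. To see this, start from $q_1(\cdot|\cdot,0)=W_1$, and let $G_{x_2}$ have all off-diagonal entries equal to $2\kappa\eps$. Since $W_1$ has a right inverse, a small perturbation of $q_1$ still has the form (\ref{eq:silent}), with a small perturbation of $G_{x_2}$. The same applies to $q_2$.

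\section{Background}\label{sec:back}
For input distributions $Q_1,Q_2$ and $\rho\in[0,1]$, define
\begin{equation}\label{eq:F}
F_k(\rho;Q_1,Q_2)=\min_{P:\;P_{X_1}=Q_1,\;P_{X_2}=Q_2}
\big\{D(P\,\|\,Q_1\times Q_2\times q_k)+\rho\,I_P(X_k;Y)\big\},
\end{equation}
where $P$ is a distribution on $\calX_1\times\calX_2\times\calY_k$. The divergence here equals
\[
I_P(X_1;X_2)+D(P_{Y|X_1X_2}\|q_k|P_{X_1X_2}),
\]
and these two terms correspond to the two sources of error.

A \emph{time-sharing input} $Q$ consists of a finitely valued random variable $U$ and distributions $Q_1(\cdot|u)$, $Q_2(\cdot|u)$. Put
\begin{equation}\label{eq:ET}
E_{T,k}(R,Q)=\max_{0\le\rho\le1}\big\{\bE\,F_k\big(\rho;Q_1(\cdot|U),Q_2(\cdot|U)\big)-\rho R\big\}.
\end{equation}
Let $\calE_T(R_1,R_2)$ be the closure of the set of pairs that satisfy $E_k\le E_{T,k}(R_k,Q)$, $k=1,2$, for some $Q$. By Carath\'eodory's theorem, three values of $U$ suffice.

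Draw the codewords independently and uniformly from conditional type classes. Let each receiver use the maximum mutual information decoder for its own codebook, conditioned on the time-sharing sequence. The method of types gives user $k$ the exponent
\[
\min_P\big\{D(P\|Q_1\times Q_2\times q_k|P_U)+\max\{I_P(X_k;Y|U)-R_k,0\}\big\},
\]
where $P$ has the prescribed conditional input marginals. This is the single-user benchmark of \cite[Sec.~III]{EMO}, with time sharing added. By the minimax theorem it equals $E_{T,k}(R_k,Q)$. Markov's inequality gives one pair of codebooks that is good for both users. Thus, for every IFC,
\begin{equation}\label{eq:inner}
\calE_T(R_1,R_2)\subseteq\calE(R_1,R_2).
\end{equation}

Even for one user, the random coding exponent is not tight at low rates. We use the following uniform version of the critical rate. For an input distribution $Q_k$, let $V_{Q_k}$ minimize $D(V\|W_k|Q_k)+I(Q_k,V)$, and put
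\[
R_{\mathrm{cr},k}=\sup_{Q_k}I(Q_k,V_{Q_k}).
\]
This is at most the cutoff rate $\max_{Q_k}\min_V\{D(V\|W_k|Q_k)+I(Q_k,V)\}$, which is strictly less than $C_k$.

\section{Main Result}\label{sec:main}
The first theorem applies to every sufficiently weak IFC.

\begin{theorem}\label{thm:conv}
Let $W_1,W_2$ be regular and let $\sigma>0$. There are $\Gamma<\infty$ and $\eps_0>0$ such that the following holds for every $\eps$-weak IFC with $\eps\le\eps_0$. Let $R_k\ge R_{\mathrm{cr},k}+\sigma$ for $k=1,2$, and let $(E_1,E_2)\in\calE(R_1,R_2)$ with $E_1,E_2>0$. Then for every $\theta>0$ there are a time-sharing input $Q$ and numbers $\Delta_k\in[0,\log|\calX_k|]$ such that
\begin{align}
E_1-\theta&\le E_{T,1}(R_1+\Delta_1-\Gamma\eps^2\Delta_2,\;Q),\label{eq:c1}\\
E_2-\theta&\le E_{T,2}(R_2+\Delta_2-\Gamma\eps^2\Delta_1,\;Q).\label{eq:c2}
\end{align}
\end{theorem}

The number $\Delta_k$ measures the structure in codebook $k$. That structure costs its owner at least $\Delta_k$ in rate, and is worth at most $\Gamma\eps^2\Delta_k$ to the other user. A transmitter with a silent symbol has a more efficient way to help the other user, and this leads to the exact region.

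\begin{theorem}\label{thm:region}
Let $W_1,W_2$ be regular and let $\sigma,\kappa>0$. There is $\eps_1>0$ such that the following holds for every $\eps$-weak IFC with $\kappa$-silent symbols and $\eps\le\eps_1$. If
\begin{equation}\label{eq:rates}
R_k\ge R_{\mathrm{cr},k}+\sigma\quad(k=1,2),\qquad \frac{R_1}{C_1}+\frac{R_2}{C_2}\ge1+\sigma,
\end{equation}
then
\[
\calE(R_1,R_2)\cap(0,\infty)^2=\calE_T(R_1,R_2)\cap(0,\infty)^2 .
\]
\end{theorem}

Zero exponents are left out because they impose no reliability requirement on the corresponding user.

\begin{remark}
Let $R_1',R_2'$ be the shifted rates in (\ref{eq:c1}) and (\ref{eq:c2}). Then $R_1'+\lambda R_2'\ge R_1+\lambda R_2$ whenever $\Gamma\eps^2\le\lambda\le1/(\Gamma\eps^2)$. Thus, even without silent symbols, no code in the range of Theorem~\ref{thm:conv} improves on the single-letter trade-off between the two exponents and such a weighted sum rate. For two users, this extends the sum-capacity result of \cite{Qu} to prescribed positive exponents. That paper gives an explicit interference level and needs only $s=1$ in the rank condition.
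\end{remark}

\begin{remark}
Under the conditions of Theorem~\ref{thm:region}, the region cannot be enlarged by optimum decoding, rate splitting, expurgation or algebraic codes. In particular, the positive exponent pairs of \cite{EMO,HM} lie in $\calE_T$. The theorem also identifies the largest exponent attainable by both users at once as $\sup_Q\min_kE_{T,k}(R_k,Q)$.
\end{remark}

\noindent{\it Proof Outline.}
We observe each codeword twice through a fixed, very noisy channel, and let $nd_k$ be the total correlation of these observations. A reweighting of the messages, at no cost in rate or exponent, makes $d_k$ stable under conditioning. The time-sharing input $Q$ consists of the marginals of the codeword symbols.

To bound $P_{e,1}$ from below, we construct a test law that imitates the minimizer of (\ref{eq:F}) at each time. Its inputs must be slightly dependent. We obtain them by causally coupling the first observations of the two users. The second observations are used to analyze this coupling and to generate the channel output. The log-likelihood ratio of the test law exceeds its single-letter value by at most $n\rho\xi$, where
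\[
\xi=O\big(\eps\sqrt{d_1d_2}+\eps^2(d_1+d_2)\big).
\]
Under the test law, the rate that receiver~1 can decode falls short of its single-letter value by at least $d_1-\xi$. Since $2\xi\le d_1/2+O(\eps^2d_2)$, a change of measure gives (\ref{eq:c1}).

For Theorem~\ref{thm:region}, suppose that user~1 profits from the structure of codebook~2. We let user~2 instead be silent for a fraction of the time proportional to $\Delta_2$. This gives user~1 a gain of order $\eps\Delta_2$, which exceeds $\Gamma\eps^2\Delta_2$.

\section{Convex Optimization Issues}\label{sec:convex}
The feasible set in (\ref{eq:F}) is a polytope. On it the divergence is strictly convex, and $I_P(X_k;Y)$ is convex because $P_{X_k}$ is fixed. The minimizer is therefore unique and depends continuously on $\rho$. We need estimates for it that are uniform in $Q_1$ and $Q_2$. We state them for user~1.

Let $P^*$ be the minimizer. With $x_1$ restricted to the support of $Q_1$, put
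\[
\bar V=P^*_{Y|X_1},\qquad \omega=P^*_Y,\qquad \imath(x_1,y)=\log\frac{\bar V(y|x_1)}{\omega(y)}.
\]
For every $x_2\in\calX_2$, put
\begin{equation}\label{eq:V}
V(y|x_1,x_2)=\frac{q_1(y|x_1,x_2)\,e^{-\rho\imath(x_1,y)}}{z(x_1,x_2)},
\end{equation}
where $z$ is the normalizing factor.

\begin{lemma}\label{lem:opt}
There is $\gamma_0>0$, depending only on $W_1$, such that the following hold for small $\eps$ and all $\rho,Q_1,Q_2$.
\begin{enumerate}
\item[(a)] $\bar V\ge w$, and $\|v\bar V\|\ge\gamma_0\|v\|$ for every real vector $v$ on the support of $Q_1$.
\item[(b)] $P^*(x_1,x_2,y)=Q_1(x_1)Q_2(x_2)\,[1+c(x_1,x_2)]\,V(y|x_1,x_2)$, with $c=O(\rho\eps)$.
\item[(c)] As $x_2$ varies, $V(\cdot|x_1,x_2)$ changes by $O(\eps)$, and $D(V(\cdot|x_1,x_2)\|q_1(\cdot|x_1,x_2))$ changes by $O(\rho\eps)$.
\item[(d)] For $\rho=1$, $I_{P^*}(X_1;Y)\le R_{\mathrm{cr},1}+o(1)$ as $\eps\to0$, uniformly in $Q_1,Q_2$ and the IFC.
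\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The divergence has infinite slope at a zero entry, so $P^*$ has the same support as $Q_1\times Q_2\times q_1$. The Lagrange conditions give functions $\alpha,\beta$ with
\begin{equation}\label{eq:kkt}
P^*=Q_1Q_2\,q_1\exp\{\alpha(x_1)+\beta(x_2)-\rho\imath(x_1,y)\}.
\end{equation}
Let $\bar q(y|x_1)$ be the average of $q_1(y|x_1,x_2)$ with weights proportional to $Q_2(x_2)e^{\beta(x_2)}$, and let $s=1/(1+\rho)$. Summing (\ref{eq:kkt}) over $x_2$ and solving for $\bar V$ gives
\begin{equation}\label{eq:Vbar}
\bar V(y|x_1)=\bar q(y|x_1)^s\,\omega(y)^{1-s}/N(x_1),
\end{equation}
where the normalizing factor satisfies $N(x_1)\le1$ by H\"older's inequality. Hence $\bar V\ge w^s\omega^{1-s}$. Averaging over $x_1$ gives $\omega\ge w$, and so $\bar V\ge w$.

The matrix $[\bar q^{\,s}]$ is within $O(\eps)$ of a set of rows of $[W_1^s]$. The least singular value of the latter is bounded below uniformly in $s\in[\frac12,1]$. In (\ref{eq:Vbar}) the rows are scaled by factors at least $1$, and the columns by factors at least $w$. This proves (a), and shows that $\imath=O(1)$.

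Since $z-1=\sum_yq_1(e^{-\rho\imath}-1)$, we have $z(x_1,x_2)=z_0(x_1)e^{O(\rho\eps)}$ for some $z_0$. Together with (\ref{eq:V}) and the identity $D(V\|q_1)=-\rho\sum_yV\imath-\log z$, this proves (c).

By (\ref{eq:kkt}), the factorization in (b) holds with $1+c=e^{\alpha+\beta}z$. The constraint $\sum_{x_1}Q_1(1+c)=1$ shows that $e^{\beta}$ is constant up to a factor $e^{O(\rho\eps)}$. Hence $1+c$ varies with $x_2$ by at most such a factor. The constraint $\sum_{x_2}Q_2(1+c)=1$ now gives $c=O(\rho\eps)$.

For (d), let $j(V')=D(V'\|W_1|Q_1)+I(Q_1,V')$. Since $\log(q_1/W_1)=O(\eps)$,
\[
j(\bar V)-O(\eps)\le F_1(1;Q_1,Q_2)\le j(V_{Q_1})+O(\eps).
\]
Convexity of $I(Q_1,\cdot)$ and optimality of $V_{Q_1}$ give $j(\bar V)-j(V_{Q_1})\ge D(\bar V\|V_{Q_1}|Q_1)$. So the joint laws $Q_1\times\bar V$ and $Q_1\times V_{Q_1}$ are $O(\sqrt\eps)$ apart. Uniform continuity of mutual information completes the proof.
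\end{IEEEproof}

\section{An Example}\label{sec:example}
Consider the binary IFC
\[
Y_1=X_1\oplus Z_1\oplus X_2Z_1',\qquad Y_2=X_2\oplus Z_2\oplus X_1Z_2',
\]
with independent noises $Z_k\sim\mathrm{Bernoulli}(p)$ and $Z_k'\sim\mathrm{Bernoulli}(\eps)$, where $0<p<\frac12$. It is $\eps$-weak relative to two binary symmetric channels, and it has $1$-silent symbols. For $p=0.01$, the capacity of $W_k$ is about $0.637$ nats and its cutoff rate is about $0.512$ nats. For small $\eps$, Theorem~\ref{thm:region} therefore applies to all $R_1,R_2\ge0.52$.

Dependent inputs matter even in this example. Let $\rho>0$, and let $Q_1,Q_2$ have full support. By (\ref{eq:kkt}), the inputs are independent under $P^*$ only if the matrix $z$ has rank one. This requires $\imath(x_1,x_1)-\imath(x_1,x_1\oplus1)$ to be the same for both values of $x_1$. Since $\bar q$ is a binary symmetric channel, (\ref{eq:Vbar}) then forces $\omega$, and hence $Q_1$, to be uniform. For every nonuniform $Q_1$ of full support, restricting (\ref{eq:F}) to independent inputs thus gives a strictly larger value.

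\appendices
\section{Proof of Theorem \ref{thm:conv}}
Fix a sequence of codes that attains $(E_1,E_2)$. Most objects below depend on $n$, and sums over $t$ run from $1$ to $n$. We write $S\approx S'$ if $(S-S')/n\to0$ in probability.

By the Azuma--Hoeffding inequality, uniformly bounded variables $\phi_t$ adapted to a filtration satisfy
\begin{equation}\label{eq:az}
\sum_t\phi_t\approx\sum_t\bE[\phi_t|\mathcal F_{t-1}].
\end{equation}
We specify a filtration by saying in which order the variables are revealed.

\subsection{Measuring the structure of a codebook}
On each input alphabet, define the invertible channel
\[
K(a|x)=\eta\,1\{a=x\}+(1-\eta)/|\calX_k|,
\]
and let $K^{(2)}(a,a'|x)=K(a|x)K(a'|x)$. The entries of $K^{(2)}$ are $|\calX_k|^{-2}(1+O(\eta))$. Bounding divergence by $\chi^2$, we can fix $\eta>0$, depending only on $W_1,W_2$, so that
\begin{equation}\label{eq:eta}
D(\nu K^{(2)}\|\nu'K^{(2)})\le\tfrac14\gamma_0^2\|\nu-\nu'\|^2
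\end{equation}
for all distributions $\nu,\nu'$. Here $\gamma_0$ is the smaller of the two users' constants in Lemma~\ref{lem:opt}.

Pass the codeword of user~1 through the memoryless channel $K^{(2)}$, and call the output $\tilde A_t=(A_t,A_t')$. Define $\tilde B_t=(B_t,B_t')$ in the same way for user~2. For a distribution $\mu$ on the messages of user~1, let
\[
T(\mu)=\frac1n\Big[\sum_tH(\tilde A_t)-H(\tilde A^n)\Big]\in[0,\,2\log|\calX_1|].
\]
The definition and the next lemma apply equally to user~2.

\begin{lemma}\label{lem:pure}
There are message distributions $\mu\le e^{o(n)}/\lceil e^{nR_1}\rceil$ with the following properties.
\begin{enumerate}
\item[(a)] $T(\mu')\ge T(\mu)-n^{-1/2}$ for every distribution $\mu'\le n\mu$.
\item[(b)] Under $\mu$, any uniformly bounded functions $f_t$ satisfy $\sum_tf_t(X_{1,t},\tilde A_t)\approx\sum_t\bE f_t(X_{1,t},\tilde A_t)$.
\end{enumerate}
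\end{lemma}

\begin{IEEEproof}
Start from the uniform distribution, and replace $\mu$ by a violating $\mu'$ as long as (a) fails. This stops after $O(\sqrt n)$ steps, so probabilities grow by at most $n^{O(\sqrt n)}=e^{o(n)}$.

For (b), we apply (\ref{eq:az}) with the message revealed first. It then suffices to treat
\[
S=\frac1n\sum_t\big[f_t(X_{1,t})-\bE f_t(X_{1,t})\big],\qquad |f_t|\le1.
\]
Suppose that, for some $\theta>0$, the event $\calG=\{S>\theta\}$ has probability at least $\theta$ along a subsequence. As $\bE S=0$ and $S\ge-2$, its complement has probability at least $\theta^2/2$. So (a) applies to both conditional message distributions. Averaging the two inequalities gives
\[
\sum_tI(\tilde A_t;1_{\calG})-I(\tilde A^n;1_{\calG})\le\sqrt n .
\]
Since $I(\tilde A^n;1_{\calG})\le\log2$, Pinsker's inequality and the invertibility of $K$ give $\frac1n\sum_t\|P_{X_{1,t}|\calG}-P_{X_{1,t}}\|\to0$. Hence $\bE[S|\calG]\to0$, a contradiction. The same argument applies to $-S$.
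\end{IEEEproof}

Fix such distributions $\mu_1,\mu_2$, and put $d_k=T(\mu_k)$. Let $Q_{k,t}$ be the law of $X_{k,t}$ under $\mu_k$. Our time-sharing input $Q$ takes $U$ uniform on $\{1,\dots,n\}$ and $Q_k(\cdot|t)=Q_{k,t}$. These choices are the same for both receivers.

For user~1, let $\bar p_t$ be the law of $A_t$, and let $p_t$ be its conditional law given $A^{t-1}$. Let $u_t(a)$ be the conditional law of $A_t'$ given $A_t=a$. Define
\[
\delta_t=p_t-\bar p_t,\qquad
\delta_t'=P(A_t'=\cdot\,|A^n,A'^{\,t-1})-u_t(A_t),\qquad
S_1=\frac1n\sum_t\big(\|\delta_t\|^2+\|\delta_t'\|^2\big).
\]
The corresponding objects for user~2 are $\bar r_t$, $r_t$, $v_t(b)$, $\zeta_t$, $\zeta_t'$ and $S_2$. Expand $nd_1=D(P_{\tilde A^n}\|\prod_tP_{\tilde A_t})$ by the chain rule, first over $A^n$ and then over $A'^{\,n}$, and do the same for user~2. Pinsker's inequality gives
\begin{equation}\label{eq:S}
\bE S_k\le2d_k,\qquad k=1,2.
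\end{equation}

\subsection{Coupling the two codebooks}
Let $c_t(x_1,x_2)$ be functions with $|c_t|\le\tau$ and
\begin{equation}\label{eq:centered}
\sum_{x_1}Q_{1,t}(x_1)c_t(x_1,\cdot)=0,\qquad\sum_{x_2}Q_{2,t}(x_2)c_t(\cdot,x_2)=0.
\end{equation}
Write $\bE_t^*$ for expectation under $Q_{1,t}Q_{2,t}(1+c_t)$. Put
\[
J_t(b|x_1)=\sum_{x_2}Q_{2,t}(x_2)\,[1+c_t(x_1,x_2)]\,K(b|x_2),\qquad
\Xi=\sqrt{S_1S_2}+\tau(S_1+S_2).
\]

\begin{lemma}\label{lem:couple}
Let $\tau$ be below a constant depending only on $W_1,W_2$. There is a coupling $\pi$ of $(M_1,\tilde A^n)$ and $(M_2,\tilde B^n)$, with $M_k\sim\mu_k$, that has the following properties. Here $o_\pi(1)$ denotes a term that tends to zero in $\pi$-probability.
\begin{enumerate}
\item[(a)] Given both messages, $A'^{\,n}$ and $B'^{\,n}$ are independent outputs of the memoryless channel $K$ applied to the two codewords.
\item[(b)] For any functions $\psi_t$ with $|\psi_t|\le1$,
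\[
\frac1n\sum_t\big[\psi_t(X_{1,t},X_{2,t})-\bE_t^*\psi_t\big]=O(\Xi)+o_\pi(1).
\]
\item[(c)] The density $\Lambda=\pi(M_1,M_2)/(\mu_1(M_1)\mu_2(M_2))$ satisfies
\[
\frac1n\log\Lambda\le\frac1n\sum_t\log\big[1+c_t(X_{1,t},X_{2,t})\big]+O(\tau\Xi)+o_\pi(1).
\]
\item[(d)] $D\big(\pi_{B'^{\,n}|M_1}\,\big\|\,\prod_tJ_t(\cdot|X_{1,t})\,\big|\,\mu_1\big)=O(n(d_1+d_2))$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
\emph{Construction.} Since $K$ is invertible, there is $\hat c_t=O(\tau)$ with
\[
\sum_{a,b}K(a|x_1)K(b|x_2)\hat c_t(a,b)=c_t(x_1,x_2).
\]
By (\ref{eq:centered}) and invertibility, $\hat c_t(\bar p_t,\cdot)=0$ and $\hat c_t(\cdot,\bar r_t)=0$. Define
\[
L_t(a,b)=1+\hat c_t(e_a-p_t,\;e_b-r_t),\qquad L_t^*(a,b)=1+\hat c_t(a,b).
\]
For small $\tau$ both lie in $[\frac12,\frac32]$, and
\begin{equation}\label{eq:LL}
L_t-L_t^*=O\big(\tau(\|\delta_t\|+\|\zeta_t\|)\big).
\end{equation}
Let $\pi_0$ be the law under which the two users' variables are independent. Let $\pi$ have density $\prod_tL_t(A_t,B_t)$ with respect to $\pi_0$.

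We have $\sum_br_t(b)L_t(a,b)=1$ and $\sum_ap_t(a)L_t(a,b)=1$. Summing out one user's symbols from $t=n$ down to $t=1$ shows that $\pi$ is a probability law with the required marginals. It also gives two descriptions of $\pi$:
\begin{enumerate}
\item[(i)] Given $(A^{t-1},B^{t-1})$, the pair $(A_t,B_t)$ has law $p_t(a)r_t(b)L_t(a,b)$.
\item[(ii)] Given all of user~1's variables and $B^{t-1}$, the symbol $B_t$ has law $r_t(b)L_t(A_t,b)$. The same holds with the users exchanged.
\end{enumerate}
The density depends only on $(A^n,B^n)$. This proves (a), and also the following:
\begin{enumerate}
\item[(iii)] Given $(A^n,B^n)$, the sequences $A'^{\,n}$ and $B'^{\,n}$ are independent and have their original conditional laws.
\end{enumerate}

\emph{Proof of (b).} Obtain $\hat\psi_t=O(1)$ from $\psi_t$ as $\hat c_t$ was obtained from $c_t$. By (a) and (\ref{eq:az}),
\[
\sum_t\psi_t(X_{1,t},X_{2,t})\approx\sum_t\hat\psi_t(A_t',B_t').
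\]
Now reveal $(A^n,B^n)$ first, and then the pairs $(A_t',B_t')$ in order. By (iii) and (\ref{eq:az}),
\[
\sum_t\hat\psi_t(A_t',B_t')\approx\sum_t\hat\psi_t\big(u_t(A_t)+\delta_t',\;v_t(B_t)+\zeta_t'\big).
\]
We expand the right side into four sums.

The sum of $\hat\psi_t(\delta_t',\zeta_t')$ is $O(n\sqrt{S_1S_2})$ by the Cauchy--Schwarz inequality.

For the sum of $\hat\psi_t(\delta_t',v_t(B_t))$, reveal all of user~1's variables, and then $B_1,B_2,\dots$ in order. By (ii) and (\ref{eq:LL}), the conditional law of $B_t$ is within $O(\|\zeta_t\|+\tau\|\delta_t\|)$ of $\bar r_t(b)L_t^*(A_t,b)$. So there are deterministic, uniformly bounded vectors $h_t(a)$ with
\[
\sum_t\hat\psi_t(\delta_t',v_t(B_t))\approx\sum_t\delta_t'\cdot h_t(A_t)+O(n\Xi).
\]
The last sum involves user~1 alone. Revealing $A^n$ and then $A_1',A_2',\dots$, we get
\[
\sum_t\delta_t'\cdot h_t(A_t)\approx\sum_t\big(e_{A_t'}-u_t(A_t)\big)\cdot h_t(A_t)\approx0.
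\]
The second step is Lemma~\ref{lem:pure}(b), since each summand is a function of $\tilde A_t$ with mean zero. The sum of $\hat\psi_t(u_t(A_t),\zeta_t')$ is treated symmetrically.

For the remaining sum, reveal the pairs $(A_t,B_t)$ in order. By (i), the conditional mean of $\hat\psi_t(u_t(A_t),v_t(B_t))$ is $\Phi_t(p_t,r_t)$, where
\[
\Phi_t(p,r)=\sum_{a,b}p(a)r(b)\big[1+\hat c_t(e_a-p,e_b-r)\big]\,\hat\psi_t(u_t(a),v_t(b)).
\]
This is a bilinear form plus a polynomial of degree four with coefficients $O(\tau)$. Hence
\[
\Phi_t(p_t,r_t)=\Phi_t(\bar p_t,\bar r_t)+g_t\cdot\delta_t+g_t'\cdot\zeta_t
+O\big(\|\delta_t\|\|\zeta_t\|+\tau\|\delta_t\|^2+\tau\|\zeta_t\|^2\big),
\]
with deterministic, uniformly bounded vectors $g_t,g_t'$. By (\ref{eq:az}) and Lemma~\ref{lem:pure}(b),
\[
\sum_tg_t\cdot\delta_t\approx\sum_tg_t\cdot(e_{A_t}-\bar p_t)\approx0,
\]
and likewise for $\zeta_t$. Finally,
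\[
\Phi_t(\bar p_t,\bar r_t)=\bE_{\pi_0}\big[L_t^*(A_t,B_t)\,\hat\psi_t(A_t',B_t')\big]
=\bE_{\pi_0}[(1+c_t)\psi_t]=\bE_t^*\psi_t,
\]
where the middle equality follows by conditioning on $(X_{1,t},X_{2,t})$. This proves (b).

\emph{Proof of (c).} We use $L\log(L/L^*)\le(L-L^*)^2/L^*+L-L^*$, together with
\[
\sum_{a,b}p_t(a)r_t(b)\,(L_t-L_t^*)(a,b)=-\hat c_t(\delta_t,\zeta_t).
\]
With (i) and (\ref{eq:LL}), these give
\begin{equation}\label{eq:drift}
\sum_t\bE_\pi\Big[\log\frac{L_t}{L_t^*}(A_t,B_t)\,\Big|\,A^{t-1},B^{t-1}\Big]\le O(n\tau\Xi).
\end{equation}
Under $\pi_0$ the pairs $(A_t,B_t)$ are independent given the messages. Hence $\bE_{\pi_0}[\prod_tL_t^*|M_1,M_2]=\prod_t(1+c_t)$, and so
\[
\bE_\pi\Big[\Lambda\prod_t\frac{L_t^*}{L_t\,(1+c_t)}\Big]
=\bE_{\pi_0}\Big[\Lambda\prod_t\frac{L_t^*}{1+c_t}\Big]=\bE_{\pi_0}\Lambda=1 .
\]
By Markov's inequality, with $\pi$-probability at least $1-e^{-\sqrt n}$,
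\[
\log\Lambda\le\sum_t\log(1+c_t)+\sum_t\log\frac{L_t}{L_t^*}+\sqrt n .
\]
Now (c) follows from (\ref{eq:az}) and (\ref{eq:drift}).

\emph{Proof of (d).} Compare the law of $(M_1,A^n,\tilde B^n)$ under $\pi$ with the probability law
\[
\mu_1(m_1)\prod_tK(a_t|x_{1,t})\,P_{\tilde B_t}(b_t,b_t')\,L_t^*(a_t,b_t).
\]
The divergence between them is $nd_2+\sum_t\bE_\pi\log(L_t/L_t^*)$. This is $O(n(d_1+d_2))$ by (\ref{eq:drift}) and (\ref{eq:S}). Under the comparison law, $B'^{\,n}$ has conditional law $\prod_tJ_t(\cdot|X_{1,t})$ given $M_1$. Data processing gives (d).
\end{IEEEproof}

\subsection{A comparison inequality}
The next lemma shows that structure visible in $\tilde A^n$ is also visible at the receiver, even if the receiver's channel is only approximately memoryless.

\begin{lemma}\label{lem:compare}
Let $\bar V_t$ be channels that satisfy Lemma~\ref{lem:opt}(a) on the support of $Q_{1,t}$, and let $\omega_t=Q_{1,t}\bar V_t$. Let $(M_1,Y^n)$ have any joint law $P$ whose message marginal $\mu'$ is absolutely continuous with respect to $\mu_1$. Then
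\[
nT(\mu')\le D\Big(P_{Y^n}\Big\|\prod_t\omega_t\Big)
+D\Big(P_{Y^n|M_1}\Big\|\prod_t\bar V_t(\cdot|X_{1,t})\Big|\mu'\Big).
\]
\end{lemma}

\begin{IEEEproof}
Generate $\tilde A^n$ afresh from $M_1$, conditionally independently of $Y^n$. Let $\tilde p_t=Q_{1,t}K^{(2)}$. Let $H_t=(Y^{t-1},\tilde A_{t+1}^n)$, and let $\nu_t$ be the conditional law of $X_{1,t}$ given $H_t$. Replacing $\tilde A_t$ by $Y_t$ one index at a time, and using the chain rule at each step, gives
\begin{equation}\label{eq:tele}
D\Big(P_{\tilde A^n}\Big\|\prod_t\tilde p_t\Big)-D\Big(P_{Y^n}\Big\|\prod_t\omega_t\Big)
=\sum_t\bE\big[D(\nu_tK^{(2)}\|\tilde p_t)-D(P_{Y_t|H_t}\|\omega_t)\big].
\end{equation}
By (\ref{eq:eta}), Lemma~\ref{lem:opt}(a), the triangle inequality and Pinsker's inequality,
\[
D(\nu_tK^{(2)}\|\tilde p_t)\le\tfrac14\|\nu_t\bar V_t-\omega_t\|^2
\le D(P_{Y_t|H_t}\|\omega_t)+D(P_{Y_t|H_t}\|\nu_t\bar V_t).
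\]
By joint convexity of divergence, the mean of the last term is at most $\bE D(P_{Y_t|M_1,Y^{t-1}}\|\bar V_t(\cdot|X_{1,t}))$. These quantities add up to the conditional divergence in the statement. Finally, the first divergence in (\ref{eq:tele}) is at least $nT(\mu')$, because the closest product law is the product of the marginals.
\end{IEEEproof}

\subsection{The test law}
Let $\rho\in[0,1]$, possibly depending on $n$. Apply Lemma~\ref{lem:opt} to $(\rho,Q_{1,t},Q_{2,t})$ to obtain $P_t^*,c_t,V_t,\bar V_t,\omega_t$ and $\imath_t$. Set $c_t=0$ outside the product of the two supports. Then (\ref{eq:centered}) holds with $\tau=O(\rho\eps)$. Define
\[
\bar D(\rho)=\frac1n\sum_tD(P_t^*\|Q_{1,t}\times Q_{2,t}\times q_1),\qquad
\bar I(\rho)=\frac1n\sum_tI_{P_t^*}(X_1;Y),
\]
and
\[
\xi=\Gamma_0\big(\eps\sqrt{d_1d_2}+\eps^2(d_1+d_2)\big),
\]
where $\Gamma_0$ is a sufficiently large constant depending only on $W_1,W_2$.

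Invert $K$ in the variable $x_2$ to write
\[
V_t(y|x_1,x_2)=\sum_bK(b|x_2)\hat V_t(y|x_1,b).
\]
The inverse of $K$ preserves constant functions. So $\sum_y\hat V_t=1$, and $\hat V_t=\bar V_t+O(\eps)$ by Lemma~\ref{lem:opt}(c). Thus $\hat V_t$ is a channel for small $\eps$.

Define the test law $P'$ by drawing the variables of Lemma~\ref{lem:couple} from $\pi$, and then drawing each $Y_t$ independently from $\hat V_t(\cdot|X_{1,t},B_t')$. By Lemma~\ref{lem:couple}(a), the conditional law of $Y^n$ given both messages is $\prod_tV_t$. We need three properties of $P'$.

\emph{1) The channel from $M_1$ to $Y^n$ is nearly memoryless.} We have $\bar V_t(y|x_1)=\sum_bJ_t(b|x_1)\hat V_t(y|x_1,b)$, and $\hat V_t$ varies by $O(\eps)$ with $b$. Since $\bar V_t\ge w$, the $\chi^2$ bound and Pinsker's inequality give
\[
D\big(P'_{Y_t|M_1,B'^{\,t-1},Y^{t-1}}\big\|\bar V_t(\cdot|X_{1,t})\big)
\le O(\eps^2)\,D\big(\pi_{B_t'|M_1,B'^{\,t-1}}\big\|J_t(\cdot|X_{1,t})\big).
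\]
Take expectations, use convexity to remove $B'^{\,t-1}$ on the left, and sum over $t$. By Lemma~\ref{lem:couple}(d),
\begin{equation}\label{eq:gamma}
D\Big(P'_{Y^n|M_1}\Big\|\prod_t\bar V_t\Big|\mu_1\Big)=O\big(n\eps^2(d_1+d_2)\big)\le n\xi/8 .
\end{equation}

\emph{2) The likelihood ratio is nearly single-letter.} Let $P^0$ be the law of $(M_1,M_2,Y^n)$ with independent messages $M_k\sim\mu_k$ and the true channel $q_1$. On these variables, the log-likelihood ratio of $P'$ to $P^0$ is
\[
\ell=\log\Lambda+\sum_t\log\frac{V_t}{q_1}(Y_t|X_{1,t},X_{2,t}).
\]
Apply Lemma~\ref{lem:couple}(c) to the first term, and (\ref{eq:az}) to the second with the messages revealed first. Up to $O(\rho\eps\,\Xi)$ and a term vanishing in probability, $\ell/n$ is at most the average over $t$ of the function
\[
\log[1+c_t(x_1,x_2)]+D\big(V_t(\cdot|x_1,x_2)\|q_1(\cdot|x_1,x_2)\big),
\]
evaluated at $(X_{1,t},X_{2,t})$. By Lemma~\ref{lem:opt}(b) and (c), this function is a bounded function of $x_1$ plus a term that is $O(\rho\eps)$. Its mean under $\bE_t^*$ is the $t$th summand of $\bar D(\rho)$. We apply Lemma~\ref{lem:pure}(b) to the first part, and Lemma~\ref{lem:couple}(b), rescaled, to the second. The result is
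\begin{equation}\label{eq:ell}
\ell/n\le\bar D(\rho)+O(\rho\eps\,\Xi)+o_{P'}(1).
\end{equation}

\emph{3) The information density is nearly single-letter.} The function $\sum_yV_t(y|x_1,x_2)\imath_t(x_1,y)$ is a bounded function of $x_1$ plus $O(\eps)$. The same argument gives
\begin{equation}\label{eq:dens}
\frac1n\sum_t\imath_t(X_{1,t},Y_t)\le\bar I(\rho)+O(\eps\,\Xi)+o_{P'}(1).
\end{equation}

By (\ref{eq:S}), with probability at least $0.96$ we have $S_k\le100d_k$ for both $k$. On this event, for $\Gamma_0$ large enough, the $O(\cdot)$ terms in (\ref{eq:ell}) and (\ref{eq:dens}) are at most $\rho\xi$ and $\xi/2$, respectively.

\subsection{Change of measure}
Fix $\theta>0$. We claim that, for all large $n$, no $\rho\in[0,1]$ satisfies both
\begin{equation}\label{eq:both}
E_1\ge\bar D(\rho)+\rho\xi+\theta
\qquad\text{and}\qquad
R_1\ge\bar I(\rho)-d_1+\xi+\theta .
\end{equation}
Suppose otherwise, and pass to a subsequence on which such a $\rho$ exists.

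Since $\mu_k$ is at most $e^{o(n)}$ times the uniform distribution, receiver~1 errs under $P^0$ with probability at most $e^{-nE_1+o(n)}$. Therefore
\[
P'\{\text{error},\ \ell\le n(E_1-\theta/2)\}\le e^{-n\theta/2+o(n)}\to0 .
\]
Let $\calG$ be the event that receiver~1 decodes correctly and
\[
\sum_t\imath_t(X_{1,t},Y_t)\le n\big(\bar I(\rho)+\xi/2+\theta/2\big).
\]
By (\ref{eq:ell}), (\ref{eq:dens}) and the first inequality in (\ref{eq:both}), $P'(\calG)\ge\frac12$ for large $n$.

Let $\tilde P$ be the law of $(M_1,Y^n)$ under $P'$ conditioned on $\calG$. Its message marginal satisfies $\tilde\mu\le2\mu_1$. Put
\[
n\tilde\gamma=D\Big(\tilde P_{Y^n|M_1}\Big\|\prod_t\bar V_t\Big|\tilde\mu\Big).
\]
Adding $1_{\calG}$ to the conditioning in (\ref{eq:gamma}) increases that divergence by $I(Y^n;1_{\calG}|M_1)\le\log2$. As $P'(\calG)\ge\frac12$, we get $\tilde\gamma\le\xi/4+o(1)$.

Under $\tilde P$, the message is a function of $Y^n$, and its entropy is at least $nR_1-o(n)$. Thus
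\begin{align*}
nR_1-o(n)\le I_{\tilde P}(M_1;Y^n)
&=n\tilde\gamma+\bE_{\tilde P}\sum_t\imath_t(X_{1,t},Y_t)-D\Big(\tilde P_{Y^n}\Big\|\prod_t\omega_t\Big)\\
&\le2n\tilde\gamma+n\big(\bar I(\rho)+\xi/2+\theta/2\big)-nT(\tilde\mu)\\
&\le n\big(\bar I(\rho)-d_1+\xi+\theta/2\big)+o(n).
\end{align*}
The second line uses Lemma~\ref{lem:compare}, and the third uses Lemma~\ref{lem:pure}(a). This contradicts the second inequality in (\ref{eq:both}), and proves the claim.

\subsection{Choice of $\rho$}
Since $d_k=O(1)$, we have $\xi=O(\eps)$. Using Lemma~\ref{lem:opt}(d), choose $\eps_0$ so that $\xi\le\sigma/4$ and $\bar I(1)\le R_{\mathrm{cr},1}+\sigma/2$. We may assume $\theta<\min\{E_1,E_2,\sigma/4\}$. Put
\[
R'=R_1+d_1-\xi-\theta .
\]
Then $\bar I(1)\le R'$. For large $n$ we also have $\bar I(0)>R'$, since otherwise $\rho=0$ would satisfy (\ref{eq:both}), as $\bar D(0)=0$.

By continuity there is $\rho$ with $\bar I(\rho)=R'$. For this $\rho$ the second inequality in (\ref{eq:both}) holds, so the first fails. Hence
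\begin{align*}
E_1&<\bar D(\rho)+\rho\bar I(\rho)-\rho R'+\rho\xi+\theta\\
&\le\frac1n\sum_tF_1(\rho;Q_{1,t},Q_{2,t})-\rho(R_1+d_1-2\xi)+2\theta\\
&\le E_{T,1}(R_1+d_1-2\xi,\;Q)+2\theta .
\end{align*}
We have $2\Gamma_0\eps\sqrt{d_1d_2}\le d_1/4+4\Gamma_0^2\eps^2d_2$. For small $\eps$ this gives
\[
2\xi\le\tfrac12d_1+\tfrac12\Gamma\eps^2d_2,\qquad \Gamma=8\Gamma_0^2+4\Gamma_0 .
\]
Put $\Delta_k=d_k/2$. Since $E_{T,1}$ is nonincreasing in the rate, (\ref{eq:c1}) follows with $2\theta$ in place of $\theta$. The same argument for receiver~2 uses the same $\mu_k$, $d_k$ and $Q$, and gives (\ref{eq:c2}) for all large $n$. As $\theta$ is arbitrary, Theorem~\ref{thm:conv} is proved.

\section{Proof of Theorem \ref{thm:region}}
In view of (\ref{eq:inner}), only the converse is needed. We first show that silence helps the other user:
\begin{equation}\label{eq:gain}
F_1(\rho;Q_1,Q_2)\le\big[1-\kappa\eps(1-Q_2(0))\big]\,F_1(\rho;Q_1,e_0).
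\end{equation}
A channel whose entries are all at least $a$ is a mixture that gives weight $a$ to a channel with identical rows. By convexity and data processing, it contracts divergence and mutual information by the factor $1-a$.

Let $V^0(y|x_1)$ attain $F_1(\rho;Q_1,e_0)$. In (\ref{eq:F}), use independent inputs followed by the channel $V^0G_{x_2}$, where $G_0$ is the identity. By (\ref{eq:silent}), the divergence is contracted by $1-\kappa\eps$ for each $x_2\ne0$. The channel from $X_1$ to $Y$ is $V^0$ followed by $\sum_{x_2}Q_2(x_2)G_{x_2}$, whose entries are at least $\kappa\eps(1-Q_2(0))$. Both terms of (\ref{eq:F}) therefore shrink by the stated factor, which proves (\ref{eq:gain}).

Now let $(E_1,E_2)\in\calE(R_1,R_2)$ and $0<\theta<\min\{E_1,E_2\}$. Take $Q,\Delta_1,\Delta_2$ from Theorem~\ref{thm:conv}. Since $\calE_T$ is closed, it suffices to show that $(E_1-\theta,E_2-\theta)\in\calE_T(R_1,R_2)$.

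If $\Delta_1\ge\Gamma\eps^2\Delta_2$ and $\Delta_2\ge\Gamma\eps^2\Delta_1$, this follows at once. Otherwise we may assume, by symmetry, that $\Delta_1<\Gamma\eps^2\Delta_2$. For small $\eps$ we then have $\Delta_2-\Gamma\eps^2\Delta_1\ge\Delta_2/2$.

Let $\rho_1,\rho_2$ attain the maxima in (\ref{eq:c1}) and (\ref{eq:c2}). They are positive because $E_k>\theta$. Put
\[
f_k=F_k\big(\rho_k;Q_1(\cdot|U),Q_2(\cdot|U)\big)/\rho_k .
\]
Then
\begin{equation}\label{eq:f}
0<\frac{E_1-\theta}{\rho_1}\le\bE f_1-R_1+\Gamma\eps^2\Delta_2,\qquad
0<\frac{E_2-\theta}{\rho_2}\le\bE f_2-R_2-\frac{\Delta_2}2 .
\end{equation}

Choosing $P=Q_1\times Q_2\times q_k$ in (\ref{eq:F}) shows that $f_k$ is at most the mutual information of link $k$ under the true channel. So $0\le f_k\le C_k'$, where $C_k'\ge C_k$ can be chosen to tend to $C_k$ as $\eps\to0$. It also follows that $f_2\le\log|\calX_2|$. Bounding that mutual information by the divergence from the output law of the input $0$ gives, in addition,
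\begin{equation}\label{eq:f2}
f_2\le(1-Q_2(0|U))\log(1/w).
\end{equation}

We next show that the two users are often active at the same time. By (\ref{eq:f}), $\bE f_k\ge R_k-O(\eps^2)$. We use (\ref{eq:rates}) and the inequality $ab\ge a+b-1$ for $a,b\in[0,1]$. For small $\eps$,
\begin{equation}\label{eq:overlap}
\bE[f_1f_2]\ge C_1'C_2'\Big(\frac{\bE f_1}{C_1'}+\frac{\bE f_2}{C_2'}-1\Big)\ge\frac{\sigma C_1C_2}2 .
\end{equation}

Form a new time-sharing input as follows. With probability
\[
\alpha=\frac{\Delta_2}{2\log|\calX_2|}\le\frac12,
\]
independently of $U$, replace $Q_2(\cdot|U)$ by $e_0$. This lowers $\bE f_2$ by at most $\alpha\log|\calX_2|=\Delta_2/2$. By (\ref{eq:gain}), (\ref{eq:f2}) and (\ref{eq:overlap}), it raises $\bE f_1$ by at least
\[
\alpha\kappa\eps\,\bE\big[(1-Q_2(0|U))f_1\big]
\ge\frac{\kappa\sigma C_1C_2}{4\log|\calX_2|\,\log(1/w)}\;\eps\Delta_2 .
\]
This is at least $\Gamma\eps^2\Delta_2$ once $\eps$ is below a constant depending only on $W_1,W_2,\sigma$ and $\kappa$. By (\ref{eq:f}), the new input attains $E_k-\theta$ at rate $R_k$ for both users. This proves Theorem~\ref{thm:region}.

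\end{document}
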